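# Spaces of embeddings of arbitrary continua in surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yagasaki classified the homotopy types of the components of the space of embeddings of a compact connected polyhedron in a surface. We extend the classification, up to weak homotopy equivalence, to every continuum, and show that the word "weak" is necessary. The main tool is an isotopy extension operator that works on all closed surfaces and depends continuously on both the isotopy and the set being moved. It strengthens the planar extension theorems of Oversteegen–Tymchatyn and Hoehn–Oversteegen–Tymchatyn to a fibration theorem. It also proves a contractibility conjecture of Béguin, Crovisier and Le Roux.

## 1. Introduction

A *surface* is a connected second countable 2-manifold without boundary. For compact $X\subset M$, let $\mathcal E(X,M)$ be the space of embeddings of $X$ in $M$. Let $\mathcal H_X(M)\subset\mathcal H(M)$ be the group of homeomorphisms fixing $X$ pointwise. These spaces have the compact-open topology. The subscript $0$ denotes the *path* component of the inclusion or the identity.

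We say that $X$ *has large components* if it is nonempty and the diameters of its components have a positive lower bound. Every continuum with more than one point has this property.

### Previous results

* Yagasaki [Y2] determined the homotopy type of $\mathcal E(X,M)_0$ for compact connected **polyhedra** $X$. For polyhedra, $\mathcal E(X,M)$ is an ANR and the restriction map $\mathcal H(M)\to\mathcal E(X,M)$ is locally trivial [Y1]. Gelnett [G] recently treated finite families of unparametrized circles bounding discs.
* Oversteegen and Tymchatyn [OT] proved that a single isotopy of a continuum in the **plane** extends to an ambient isotopy. Hoehn, Oversteegen and Tymchatyn [HOT] extended this to plane compacta with large components. It fails for a convergent sequence, by an example of Fabel [F].
* Béguin, Crovisier and Le Roux [BCL, §1.2] proved that the group $\mathrm{Homeo}^+(\mathbb R^2,F)$ of orientation-preserving homeomorphisms fixing a closed connected set $F$ pointwise is path connected. They conjectured that it is contractible if $F$ has more than one point.

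### New results

For a continuum $X\subset M$ and $x\in X$, put
$$G=\bigcap_V\operatorname{im}\big(\pi_1(V,x)\to\pi_1(M,x)\big),$$
where $V$ ranges over the neighbourhoods of $X$. For a polyhedron this is the image of $\pi_1(X,x)$. Write $S(TM)$ for the unit tangent bundle and $M^{\rm or}$ for the orientation cover.

**Theorem A.** *Let $X\ne M$ be any continuum with more than one point in a surface $M$. Then $\mathcal E(X,M)_0$ has the following weak homotopy type.*

| $G$ | Case | Type |
|---|---|---|
| not cyclic | $M$ a torus | $T^2$ |
| | $M$ a Klein bottle | $S^1$ |
| | otherwise | point |
| cyclic, nontrivial | $M$ a torus | $T^2$ |
| | $M$ a Klein bottle, $X$ in a nonseparating annulus | $T^2$ |
| | $M=\mathbb RP^2$, $X$ a circle | $SO(3)/\mathbb Z_2$ |
| | $M=\mathbb RP^2$, $X$ not a circle | $SO(3)$ |
| | otherwise | $S^1$ |
| trivial | $M$ orientable or $X$ an arc | $S(TM)$ |
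| | otherwise | $S(TM^{\rm or})$ |

*More generally, let $X\neq M$ be compact with finitely many components. Every neighbourhood of $X$ contains a compact polyhedron $P\supset X$ such that restriction $\mathcal E(P,M)_0\to\mathcal E(X,M)_0$ is a weak homotopy equivalence.*

The table is Yagasaki's, and we use his theorem for polyhedra. What is new is that no local regularity of $X$ is needed. The theorem applies, for example, to pseudo-arcs, Sierpiński carpets and minimal laminations. Surfaces with boundary are covered by attaching an open collar, as in [Y2, Lemma 2.1].

**Theorem B.** *Let $X\subset M$ be compact with large components.*

1. *Restriction $\mathcal H(M)\to\mathcal E(X,M)$ is a Serre fibration. If $M$ is closed, it is a Hurewicz fibration.*
2. *If $M$ is closed, $\mathcal H_X(M)_0$ is contractible.*
3. *For $k\ge2$, the group $\pi_k\mathcal E(X,M)_0$ is $\pi_kSO(3)$ if $M$ is $S^2$ or $\mathbb RP^2$, and is zero otherwise.*

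Part 1 extends the results of [OT] and [HOT] quoted above from the plane to all surfaces, and from single isotopies to families. The proof does not use those results.

**Corollary C** (the conjecture of [BCL]). *If $F\subset\mathbb R^2$ is closed, connected and has more than one point, then $\mathrm{Homeo}^+(\mathbb R^2,F)$ is contractible.*

The *path topology* on $\mathcal E(X,M)$ is generated by the path components of open sets. It gives the same path components and homotopy groups. For polyhedra it is the compact-open topology.

**Theorem D.**

1. *For the closed topologist's sine curve $X\subset S^2$, the space $\mathcal E(X,S^2)_0$ does not have the homotopy type of a CW complex. Thus "weak" cannot be deleted from Theorem A.*
2. *If $X$ has large components, then $\mathcal E(X,M)$ with the path topology is an ANR. In this topology the table gives actual homotopy types.*

### Method

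Following accessible points through an isotopy to obtain a circle homeomorphism is an idea of [OT]. The use of universal covers for this purpose comes from [HOT]. We construct the circle homeomorphism by a degree argument. We then show that its Douady–Earle extension fits continuously with the given motion of $X$. Letting $X$ grow until it fills $M$ gives the contraction in Theorem B(2).

## 2. Accesses

In Sections 2–4, $M$ is closed and has a metric $d$ of constant curvature. Let $B(p,r)$ denote an open ball and $\mathbb D$ the open unit disc. Let $\mathcal K_c$ be the family of nonempty compact sets whose components have diameter at least $c$, with the Hausdorff metric. A radius is *small* if it is less than $c/2$ and less than the injectivity radius.

**(2.1)** *If $K\in\mathcal K_c$ and $r$ is small, every component of $B(p,r)\setminus K$ is simply connected.*

Indeed, a Jordan curve in this set that enclosed a point of $K$ would enclose a whole component of $K$.

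A *uniformization* for $K$ is an angle-preserving covering map $\varphi$ from $\mathbb D$ onto a component of $M\setminus K$. Every component has one, by the uniformization theorem and Picard's theorem applied in the universal cover $\widetilde M\subset\widehat{\mathbb C}$.

Fix $\varphi$. For $x\in K$, an *$(x,r)$-piece* is a component of $\varphi^{-1}B(x,r)$. An *access at $x$* is a nested family $a=(a(r))_{r>0}$ of $(x,r)$-pieces. It *lies in* a set $W$ if $a(r)\subset W$ for some $r$.

A path $\gamma:[0,1)\to\mathbb D$ with $\varphi\gamma(u)\to x$ as $u\to1$ defines an access at $x$. Every piece contains an access and has closure meeting $S^1$: lift a geodesic segment towards $x$ until it first meets $K$.

**Lemma 1.** *In the following statements, $\delta$ is independent of $K\in\mathcal K_c$, $x\in K$ and $\varphi$.*

1. *Given $\varepsilon,\eta>0$, there is $\delta\in(0,\varepsilon)$ with the following property. An $(x,\delta)$-piece contained in an $(x,\varepsilon)$-piece that omits $0$ has Euclidean diameter less than $\eta$.*
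2. *Each access $a$ shrinks to an endpoint $e(a)\in S^1$, and $a$ is the access defined by the radius ending there. The map $e$ is injective and has dense image.*
3. *Given $\varepsilon>0$, there is $\delta\in(0,\varepsilon)$ with the following property. If $d(\varphi(0),x)<\delta$, consider the accesses lying in the $(x,\varepsilon)$-piece containing $0$. The closure of their set of endpoints has normalized length at least $3/4$.*

*Proof.* We may assume that $\varepsilon$ is small. Balls about $x$ are concentric round discs in a conformal coordinate. Given $n$, choose $\delta$ so that $\{\delta<d(\cdot,x)<\varepsilon\}$ contains $n$ disjoint concentric annuli conformally equivalent to $\{1/2\le|w|\le2\}$. The component of $x$ in $K$ crosses all of them.

Brownian motion started on the middle circle of such an annulus separates the two boundary circles before leaving it, with a universal probability $\kappa>0$. If it does so, it hits $K$.

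Run Brownian motion on $M$ from $\varphi(0)$ and stop it on hitting $K$. By recurrence it stops almost surely. By conformal invariance, its lift from $0$ is a time change of Brownian motion in $\mathbb D$, run until it exits at a uniformly distributed point of $S^1$.

For (1), let $W$ be the smaller piece. To reach $W$, the lift must cross successively the frontiers of the $n$ pieces containing $W$ that correspond to the middle circles. By the strong Markov property, this has probability at most $(1-\kappa)^n$. On the other hand, the harmonic measure from $0$ of a continuum in $\mathbb D$ has a positive lower bound depending only on a positive lower bound for its diameter [FRW]. Taking $n$ large proves (1).

It follows that every access shrinks to a point of $S^1$. The lifted Brownian path almost surely defines an access, so the endpoints are dense. The probability of leaving $B(x,\varepsilon)$ from $B(x,\delta)$ before stopping is also at most $(1-\kappa)^n$. This proves (3).

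Finally, let $\zeta=e(a)$ and fix $\varepsilon$. Take $\delta$ from (1) with $\eta=1$, and choose $z_0\in a(\delta)$. The automorphism
$$m_u(z)=\frac{z-u\zeta}{1-u\bar\zeta z}$$
fixes $\zeta$, and $m_u(z_0)\to-\zeta$ as $u\to1$. So $m_u(a(\delta))$ eventually has diameter greater than $1$. Applying (1) to $\varphi m_u^{-1}$ gives $u\zeta\in a(\varepsilon)$. Thus the radius defines $a$, and $e$ is injective. ∎

Let $h\in\mathcal H(M)$, let $\psi$ uniformize $h\varphi(\mathbb D)$, and let $\tilde h$ be a lift, so that $\psi\tilde h=h\varphi$. Then $\tilde h$ maps accesses bijectively to accesses.

By Lemma 1(2), two pairs of endpoints are unlinked on $S^1$ exactly when the corresponding pairs of accesses can be joined by disjoint paths. So $\tilde h$ preserves linking. A bijection between dense subsets of circles that preserves linking extends uniquely to a homeomorphism. We denote this extension by $\partial\tilde h$.

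We also need Hejhal's kernel theorem [H] in the following form.

**Lemma 2.** *Let $K_n\to K$ in $\mathcal K_c$, and let $\varphi$ be a uniformization for $K$. For large $n$, let $\varphi_n$ be the uniformization for $K_n$ with $\varphi_n(0)=\varphi(0)$ and with $d\varphi_n(0)$ a positive multiple of $d\varphi(0)$. Then $\varphi_n\to\varphi$ locally uniformly.*

*If paths $\gamma_n$ converge uniformly to a path $\gamma$ in $M\setminus K$ starting at $\varphi(0)$, their $\varphi_n$-lifts starting near $0$ converge to the $\varphi$-lift of $\gamma$ from $0$.*

*Proof.* Lift the maps to holomorphic maps into $\widetilde M$, suitably oriented, with a common value at $0$. They omit triples of points converging to three distinct points, so they form a normal family.

For $r<1$ and large $n$, we can write $\varphi=\varphi_ng_n$ on $r\mathbb D$, with $g_n(0)=0$ and $0<g_n'(0)\le1/r$. Hence any subsequential limit $\psi$ of the $\varphi_n$ has $|d\psi(0)|\ge|d\varphi(0)|$. By Hurwitz's theorem its lift takes values in $\widetilde M$ and avoids the preimage of $K$.

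Thus $\psi=\varphi g$ with $g:\mathbb D\to\mathbb D$, $g(0)=0$ and $g'(0)\ge1$. Schwarz's lemma gives $g=\mathrm{id}$. Then $g_n'(0)\to1$, so $g_n\to\mathrm{id}$ locally uniformly. The $\varphi_n$-lifts are obtained by applying $g_n$ to the $\varphi$-lifts. ∎

## 3. Transporting accesses along an isotopy

Let $X$ have large components. Let $f_t:X\to M$, $t\in I=[0,1]$, be an isotopy starting at the inclusion. Put
$$X_t=f_t(X),\qquad \Omega=\{(p,t)\in M\times I:p\notin X_t\}.$$
For a space over $I$, the subscript $t$ denotes its slice at level $t$. By compactness, the maps $f_tf_s^{-1}$ have a common modulus of continuity, and all $X_t$ lie in one $\mathcal K_c$.

For a closed interval $J\subset I$ and a path $b:J\to M$, put
$$\Omega(b,r)=\{(p,t)\in\Omega:t\in J,\ d(p,b(t))<r\}.$$
For $r<R$, write $r\prec R$ if every $y\in X$ with $d(f_sy,b(s))\le r$ for some $s\in J$ satisfies $d(f_ty,b(t))<R$ for all $t\in J$.

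**Lemma 3.** *Suppose that $\delta\prec\rho$, $2\rho\prec\varepsilon$, and $\varepsilon$ is small.*

* (a) *Each point of $\Omega(b,\delta)$ can be joined in $\Omega(b,\varepsilon)$ to every level in $J$.*
* (b) *Each path in $\Omega(b,\delta)$ with both ends at level $t$ is homotopic in $\Omega(b,\varepsilon)$, relative to its ends, to a path at level $t$.*

*Proof.* Use normal coordinates centred at $b(t)$ and continuous in $t$. Put $D=\{|w|\le\varepsilon\}$ and $K_s=(X_s\cap D)\cup\partial D$. For $w=f_sy\in K_s$ with $|w|\le2\rho$, let $w'=f_ty\in K_t$. Define $\Gamma_{s,t}:K_s\to\mathbb C$ by
$$
\Gamma_{s,t}(w)=\begin{cases}
w',&|w|\le\rho,\\
w\exp\big((2-|w|/\rho)\log(w'/w)\big),&\rho\le|w|\le2\rho,\\
w,&|w|\ge2\rho.
\end{cases}
$$
In the middle range, $|f_uy|>\delta$ for all $u\in J$. We use the logarithm that is continuous in $t$ and vanishes at $t=s$. In that range $|\Gamma_{s,t}(w)|$ lies between $|w|$ and $|w'|$, so it exceeds $\delta$. Thus $\Gamma$ is jointly continuous, $\Gamma_{s,s}$ is the inclusion, and
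$$\Gamma_{s,t}(K_s)\cap\Omega(b,\delta)_t=\varnothing.\tag{3.1}$$

(a) Let $(p,t)\in\Omega(b,\delta)$. By Tietze's theorem there is a map $\Phi:D\times J\to\mathbb C$ with $\Phi_s=\Gamma_{s,t}$ on $K_s$ and $\Phi_t=\mathrm{id}$. By (3.1), $\Phi^{-1}(p)$ is a compact subset of $\Omega(b,\varepsilon)$.

Let $O$ be the component of $(p,t)$ in $\Omega(b,\varepsilon)$. Then $\Phi^{-1}(p)\cap O$ is compact, so the Brouwer degree $\deg(\Phi_s,O_s,p)$ is independent of $s$. It equals $1$ at $s=t$. Hence every $O_s$ is nonempty.

(b) Let $(z(u),s(u))$ be a path in $\Omega(b,\delta)$ from $(p,t)$ to $(p',t)$. By (3.1),
$$w\longmapsto\Gamma_{t,s(u)}(w)-z(u)$$
is a homotopy from $w-p$ to $w-p'$ through maps $K_t\to\mathbb C\setminus\{0\}$. By Borsuk's separation criterion, $K_t$ does not separate $p$ from $p'$.

Let $O$ now be the component of $\Omega(b,\delta)$ containing the path. The same argument shows that each nonempty slice $O_s$ lies in one component $V_s$ of $\Omega(b,\varepsilon)_s$. The union $V=\bigcup V_s\times\{s\}$ is open in $D\times J$, because a path in $V_s$ ending in $O_s$ persists at nearby levels.

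The slices of $V$ are contractible by (2.1), and its projection to an interval is a Serre microfibration. A Serre microfibration with contractible fibres is a Serre fibration [W, Lemma 2.2]. So $V$ is simply connected, and the path is homotopic in $V$ to a path in $V_t$. ∎

**Lemma 4.** *Each inclusion $\Omega_t\subset\Omega$ induces a bijection on $\pi_0$ and isomorphisms on $\pi_1$.*

*Proof.* Choose $\eta$ with $31\eta$ small. By van Kampen's theorem, it suffices to prove this for the part $\Omega_J$ over an interval $J\ni t$ on which every track $\{f_sy:s\in J\}$ has diameter less than $\eta$. For constant paths $b$ we then have $r\prec r+\eta$. So Lemma 3 applies whenever $\delta\ge\eta$ and $\varepsilon=5\delta$ is small.

Let $g:(P,Q)\to(\Omega_J,\Omega_t)$ be a map of a finite simplicial pair of dimension at most two. Subdivide so that each simplex has image of diameter less than $\eta$ in $M$.

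Move the vertices outside $Q$ to level $t$ by Lemma 3(a), with $\delta=\eta$. Move the edges outside $Q$ to level $t$ by Lemma 3(b), with $\delta=6\eta$. This deforms $g|_{P^{(1)}\cup Q}$ into $\Omega_t$, relative to $Q$.

The boundary of each triangle now lies in a ball of radius $31\eta$. By (2.1), the new map extends to a map $P\to\Omega_t$ that agrees with $g$ on $Q$. Taking $P$ to be a point, an interval and a disc proves the lemma. ∎

Let $q:\widetilde\Omega\to\Omega$ be the universal covering of one component. By Lemma 4, $\widetilde\Omega_t$ is the universal cover of a component of $M\setminus X_t$. Identify it with $\mathbb D$ by a uniformization $\varphi_t$.

For $x\in X$, use the path $b(t)=f_tx$ and write $\Omega(x,r)$. An *$(x,r)$-tube* is a component of $q^{-1}\Omega(x,r)$. For every $R$ there is an $r$ with $r\prec R$ for all $x$. Lifting Lemma 3 therefore gives:

**(3.2)** *For every $\varepsilon$ there is $\delta$ with the following property. Each slice of an $(x,\delta)$-tube lies in a single $(f_tx,\varepsilon)$-piece, and the $(x,\varepsilon)$-tube containing it meets every level.*

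An access $a$ at $f_sx$ in $\widetilde\Omega_s$ determines nested tubes $A(r)\supset a(r)$. By (3.2), each meets every level. Define $a_t(\varepsilon)$ to be the $(f_tx,\varepsilon)$-piece containing $A(\delta)_t$ for all sufficiently small $\delta$.

Then $a_t$ is an access, $a_s=a$, and $a_t(\varepsilon)\subset A(\varepsilon)$. So $a_t$ determines the same tubes as $a$. Consequently $a\mapsto a_t$ is a bijection between the accesses at levels $s$ and $t$. It commutes with deck transformations.

**(3.3)** *For every $\varepsilon$ there is $\delta$ with the following property. For each $(x,\delta)$-tube $O$, there is an $(f_1x,\varepsilon)$-piece $W\supset O_1$ such that $a_1$ lies in $W$ whenever $a$ lies in $O_0$.*

To see this, take $\delta'$ from (3.2) and choose $\delta\prec\delta'$. Let $O'\supset O$ be the $(x,\delta')$-tube. After decreasing $\delta$, it meets every level. Let $W$ be the piece containing $O'_1$.

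If an access $a$ at $y$ lies in $O_0$, then $d(x,y)\le\delta$. So $d(f_tx,f_ty)<\delta'$ for all $t$. Hence $A(r)\subset O'$ for sufficiently small $r$, and $a_1$ lies in $W$.

The constants in (3.2) and (3.3) depend only on $M$, $c$, $\varepsilon$ and the common modulus of continuity.

**Lemma 5.** *The correspondence $e(a_0)\mapsto e(a_1)$ extends to a homeomorphism $\alpha$ of $S^1$.*

*Proof.* Fix $s$. For $t$ near $s$, place the origins of the discs $\widetilde\Omega_t$ on the lift of a vertical segment, and normalize $\varphi_t$ as in Lemma 2. For fixed $z\in\mathbb D$, the point $z\in\widetilde\Omega_t$ then tends in $\widetilde\Omega$ to $z\in\widetilde\Omega_s$ as $t\to s$.

Given $\eta$, Lemma 1(1) provides $\varepsilon$ with $\operatorname{diam}a_t(\varepsilon)<\eta$ for all $t$ near $s$. Take $\delta$ from (3.2) and $z\in A(\delta)_s$. Since tubes are open, $z\in A(\delta)_t\subset a_t(\varepsilon)$ for $t$ near $s$. Thus $|e(a_t)-e(a_s)|\le2\eta$.

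So endpoints are continuous at $s$. They are distinct at each level by Lemma 1(2). Linking of two pairs is therefore locally constant in $t$, hence constant. The endpoints are dense, so the correspondence extends. ∎

## 4. The extension operator

Douady and Earle [DE] constructed a continuous extension map $\operatorname{ex}:\mathcal H(S^1)\to\mathcal H(\overline{\mathbb D})$ with these properties:

* $\operatorname{ex}(\mathrm{id})=\mathrm{id}$;
* $\operatorname{ex}(g\beta g')=g\operatorname{ex}(\beta)g'$ for conformal or anticonformal automorphisms $g,g'$ of $\mathbb D$;
* $\operatorname{ex}(\beta)(0)=0$ exactly when $\int_{S^1}\beta\,dm=0$, where $m$ is normalized length.

Consider triples $(X,f,h)$, where $X$ and $f$ are as in Section 3 and $h\in\mathcal H(M)$. Say that $(X^n,f^n,h_n)\to(X,f,h)$ if $X^n\to X$ in some $\mathcal K_c$, $h_n\to h$, and
$$f^n_{t_n}(x_n)\to f_t(x)\quad\text{whenever }x_n\in X^n\text{ and }(x_n,t_n)\to(x,t).$$
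By compactness, the maps $f^n_t(f^n_s)^{-1}$ and $h_n^{\pm1}$ then have a common modulus of continuity. So all the sets $X^n_t$ and $h_nX^n_1$ lie in one $\mathcal K_{c'}$. The constants of Lemma 1 and (3.3) are therefore uniform along a convergent sequence.

Call $k\in\mathcal H_X(M)$ *$X$-trivial* if it preserves each component of $M\setminus X$ and has, on each, a lift fixing every access.

**Proposition 6.** *There are homeomorphisms $E(X,f,h)\in\mathcal H(M)$ with the following properties. Write $E_X(h)$ when $f$ is the constant isotopy.*

1. *$E(X,f,h)=hf_1$ on $X$.*
2. *If a sequence of triples converges, its images under $E$ converge uniformly to the image of the limit.*
3. *$E_X(\mathrm{id})=\mathrm{id}$, and $E_X(hk)=E_X(h)$ whenever $k$ is $X$-trivial.*

*Proof.* **Definition.** Put $E=hf_1$ on $X$. For a component $U$ of $M\setminus X$, take the corresponding $\widetilde\Omega,\varphi_0,\varphi_1,\alpha$ from Section 3. Choose a uniformization $\psi$ and a lift $\tilde h$ with $\psi\tilde h=h\varphi_1$. Define $E$ on $U$ by
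$$\beta=\partial\tilde h\circ\alpha,\qquad E\circ\varphi_0=\psi\circ\operatorname{ex}(\beta).$$
The map $\beta$ conjugates the deck group of $\varphi_0$ to that of $\psi$. By naturality of $\operatorname{ex}$, this defines a homeomorphism $U\to\psi(\mathbb D)$ independent of the choices. By Lemma 4, $E$ is a bijection of $M$. Properties 1 and 3 follow from the definition.

From (3.3) and the continuity of $h$ we obtain the following, uniformly along a convergent sequence.

**(4.1)** *For every $\varepsilon$ there is $\delta<\varepsilon$ with the following property. For each $(x,\delta)$-tube $O$, there is an $(hf_1x,\varepsilon)$-piece $W'$ of $\psi$ such that $\tilde h(O_1)\subset W'$, and $\beta(e(a))\in\overline{W'}$ for every access $a$ lying in $O_0$.*

**Continuity at $X$.** We claim that for every $\varepsilon$ there is $\delta$, uniform along a convergent sequence, such that
$$x\in X,\quad d(p,x)<\delta\quad\Longrightarrow\quad d(Ep,hf_1x)<\varepsilon.\tag{4.2}$$
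For $p\in X$ this follows from the modulus of continuity. For $p\notin X$, choose successively:

* $\delta_1$ from Lemma 1(1), for $\varepsilon$ and $\eta=1/4$;
* $\delta_2$ from (4.1), for $\delta_1$;
* $\delta$ from Lemma 1(3), for $\delta_2$.

Normalize the uniformizations so that $\varphi_0(0)=p$ and $\operatorname{ex}(\beta)(0)=0$. Then $\psi(0)=Ep$ and $\int\beta\,dm=0$.

The $(x,\delta_2)$-piece containing $0$ lies in an $(x,\delta_2)$-tube. Hence $\beta$ maps a set of measure at least $3/4$ into the closure of a single $(hf_1x,\delta_1)$-piece $W'$. If $d(Ep,hf_1x)\ge\varepsilon$, then $\operatorname{diam}W'<1/4$. For $\zeta\in\overline{W'}\cap S^1$ we would get
$$1=\Big|\int(\beta-\zeta)\,dm\Big|\le\frac14+2\cdot\frac14,$$
which is false. This proves (4.2). Thus $E$ is a continuous bijection of the compact space $M$, and so is a homeomorphism.

**Continuity in the triple.** Consider a convergent sequence of triples and points $p_n\to p$. We must show that $E_np_n\to Ep$. If $p\in X$, choose $x_n\in X^n$ tending to $p$ and apply (4.2).

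Suppose $p\notin X$. Normalize so that $\varphi_0(0)=p$ and $\tilde h(0)=0$. Join the origins of $\widetilde\Omega_0$ and $\widetilde\Omega_1$ by a path, with projection $\sigma$ to $\Omega$. For large $n$, $\sigma$ lies in $\Omega^n$. Use a lift of $\sigma$ to choose the origins of $\widetilde\Omega^n_0$ and $\widetilde\Omega^n_1$.

Normalize $\varphi^n_0,\varphi^n_1,\psi^n$ as in Lemma 2, and choose the lifts $\tilde h_n$ with $\tilde h_n(0)\to0$. By that lemma, these four sequences converge locally uniformly to $\varphi_0,\varphi_1,\psi,\tilde h$. Since $\operatorname{ex}$ is continuous, it remains to prove that $\beta_n\to\beta$ uniformly.

Fix an access $a$ at $x$ and $\eta>0$. By Lemma 1(1), choose $\varepsilon$ so that all pieces of radius $\varepsilon$ for $\varphi_0,\psi,\varphi_0^n,\psi^n$ have diameter less than $\eta$, for large $n$. Take $\delta$ from (4.1).

Choose a path in $A(\delta)$ from $z_0\in a(\delta)$ to a point $z_1$ at level $1$. Let $\tau$ be its projection to $\Omega$. We have
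$$|z_0-e(a)|\le\eta,\qquad|\tilde hz_1-\beta(e(a))|\le\eta.$$

Choose $x_n\in X^n$ tending to $x$. For large $n$, $\tau$ lies in $\Omega^n(x_n,\delta)$. The loop formed by $\sigma$, $\tau$ and the projections of the segments $[0,z_i]$ bounds a singular disc in $\Omega$. This disc lies in $\Omega^n$ for large $n$. By Lemma 2, $\tau$ therefore lifts to a path in an $(x_n,\delta)$-tube with ends $z_i^n\to z_i$.

The $(x_n,\delta)$-piece containing $z_0^n$ contains an access. By (4.1), its endpoint $\zeta_n$ satisfies
$$|z_0^n-\zeta_n|\le\eta,\qquad|\tilde h_nz_1^n-\beta_n(\zeta_n)|\le\eta.$$
Thus, for large $n$, the graph of $\beta_n$ passes within $3\eta$, in each coordinate, of $(e(a),\beta(e(a)))$. Such points are dense in the graph of $\beta$. Since circle homeomorphisms are monotone, $\beta_n\to\beta$ uniformly. ∎

## 5. Proof of Theorem B

**(1)** Suppose first that $M$ is closed. Given $h\in\mathcal H(M)$ and a path $g_t\in\mathcal E(X,M)$ with $g_0=h|_X$, put
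$$H_t=h\circ E\big(X,(h^{-1}g_{st})_{s\in I},\mathrm{id}\big).$$
By Proposition 6, this is continuous in $(h,g,t)$, with $H_0=h$ and $H_t|_X=g_t$. So restriction is a Hurewicz fibration.

Every compact subset of a noncompact surface lies in the interior of a compact connected subsurface. That interior has the form $\widehat M\setminus Z$, where $\widehat M$ is closed and $Z$ is a nonempty finite union of disjoint closed discs. For closed $M$ we take $\widehat M=M$ and $Z=\varnothing$. Applying the closed case to $X\cup Z$ shows that
$$\mathcal H_Z(\widehat M)\to\mathcal E(X,\widehat M\setminus Z)\tag{5.1}$$
is a Hurewicz fibration, with fibre $\mathcal H_{X\cup Z}(\widehat M)$.

Hence, in any surface, a compact family of isotopies starting at the inclusion extends to a family of ambient isotopies with common compact support. Applied to the isotopies $h^{-1}g_t$, this gives the Serre lifting property.

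**(2)** Put $X[s]=\{p:d(p,X)\le s\}$. These sets vary continuously in one $\mathcal K_c$, and $X[s]=M$ for $s=\operatorname{diam}M$. Therefore
$$(h,s)\longmapsto E_{X[s]}(h)$$
is a homotopy in $\mathcal H_X(M)$ from the map $E_X$ to the identity map.

Every $h\in\mathcal H_X(M)_0$ is $X$-trivial. Indeed, an isotopy relative to $X$ keeps a sufficiently small ball about $x\in X$ inside any given ball about $x$, so its lifts starting at the identity fix all accesses. Thus $E_X$ is constant on $\mathcal H_X(M)_0$, and the homotopy contracts this group. The same homotopy shows:
$$h\in\mathcal H_X(M)_0\iff h\text{ is }X\text{-trivial}.\tag{5.2}$$

**(3)** By (2) and (5.1),
$$\pi_k\mathcal E(X,\widehat M\setminus Z)\cong\pi_k\mathcal H_Z(\widehat M)\qquad(k\ge2).$$
If $Z\ne\varnothing$, this vanishes by (2). Exhaustion settles the noncompact case. For closed $M$, Hamstrom's theorem (see [Y2, Proposition 2.2]) says that $\mathcal H(M)_0\simeq SO(3)$ for $S^2$ and $\mathbb RP^2$. Otherwise it is homotopy equivalent to $T^2$, $S^1$ or a point. ∎

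## 6. Proofs of Theorem A and Corollary C

### Maps fixing a compact set

Let $M$ be closed and $X\in\mathcal K_c$. Let $h$ be an embedding of a neighbourhood of $X$ into $M$ that fixes $X$ pointwise. The next lemma localizes the duality argument of Brown and Kister [BK].

**Lemma 7.** *Let $V$ be a connected open subset of the domain of $h$, and let $V'\supset V\cup hV$ be open and oriented. Let $\nu=\pm1$ be the orientation sign of $h|_V$. For $p,p'\in V\setminus X$,*
$$[hp]-[hp']=\nu([p]-[p'])\quad\text{in }H_0(V'\setminus X;\mathbb Z).$$
*If $\nu=1$ and $hp\in V$, then $[hp]=[p]$. If $\nu=-1$, then $V$ meets at most two components of $V'\setminus X$.*

*Proof.* Alexander duality $H_1(V,V\setminus X)\cong\check H^1_c(V\cap X)$ is natural for open embeddings, up to their orientation sign. The inclusion $i$ and the map $h$ induce the same open embedding $V\cap X\to V'\cap X$. So $h_*=\nu i_*$ on $H_1(V,V\setminus X)$. Apply this to a path from $p'$ to $p$ and take boundaries.

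If $\nu=1$, taking $p'=hp$ gives $2[hp]=[p]+[h^2p]$, which forces $[hp]=[p]$. If $\nu=-1$, then $[p']\ne[p]$ forces $[p']=[hp]$. ∎

Fix a small radius $r_1$. A *short path* for $p\notin X$ is a path from $p$ to $hp$ in $B(p,r_1)\setminus X$. By (2.1), it is unique up to homotopy, and its homotopy class varies continuously with $p$.

Suppose that $h$ preserves local orientation at every point of $X$. Apply Lemma 7 to concentric balls centred on $X$. It shows that all $p\notin X$ near $X$ have short paths, whose diameters tend to zero uniformly as $p$ approaches $X$. Hence:

**(6.1)** *For each uniformization, short paths define a lift of $h$ over the points near $X$. This lift commutes with the deck group and fixes every access.*

**Proof of Corollary C.** Let $X\subset S^2$ be a continuum with more than one point. Its complementary components are discs, so lifts are unique. By (6.1), every orientation-preserving $h\in\mathcal H_X(S^2)$ is $X$-trivial. By (5.2) and Theorem B(2), the group $\mathcal H^+_X(S^2)$ of these maps is contractible.

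If $F$ is unbounded, take $X=F\cup\{\infty\}$. If $F$ is compact, let $U$ be the component of $S^2\setminus F$ containing $\infty$. Evaluation at $\infty$ is a locally trivial bundle $\mathcal H_F^+(S^2)\to U$ with fibre $\mathrm{Homeo}^+(\mathbb R^2,F)$. Since $U$ is a disc, the bundle is trivial, and the fibre is contractible. ∎

The following fact goes back to Epstein [E2]. We include a proof.

**Lemma 8.** *If $X$ is a continuum other than a point, an arc or a circle, then $h$ preserves local orientation at every point of $X$.*

*Proof.* The sign is constant on $X$. Suppose that it is negative. Then $X$ has empty interior.

There are $x\in X$ and a small $\varepsilon$ such that every annulus $R=\{\delta<d(\cdot,x)<\varepsilon\}$, $0<\delta<\varepsilon$, is crossed by three disjoint subcontinua $C_1,C_2,C_3$ of $X$. If $X$ is locally connected, it contains a simple triod, and we use its three legs. Otherwise, for suitable $x$ and $\varepsilon$, every neighbourhood of $x$ meets infinitely many components of $X\cap\overline{B(x,\varepsilon)}$. Each reaches the boundary circle.

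Choose a sufficiently small circle $S$ about $x$, a thin annular neighbourhood $V$ of $S$, and then $\delta$, so that $V\cup hV\subset R$ and $h|_V$ reverses orientation. By Lemma 7, $V$ meets at most two components of $R\setminus X$. Since $X$ is nowhere dense, $V$ also meets at most two components of $R\setminus C$, where $C=\bigcup C_i$.

On the other hand,
$$H_1(R,R\setminus C)=\bigoplus_{i=1}^3H_1(R,R\setminus C_i),$$
and there is a compatible decomposition for $V$. The class of $S$ has infinite order in each summand, since cycles in $R\setminus C_i$ have winding number zero about $x$. So the image of $H_1(V,V\setminus C)$ has rank at least three.

As $H_1(R)=\mathbb Z$, the boundary of this image in $\widetilde H_0(R\setminus C)$ has rank at least two. Thus $V$ meets at least three components of $R\setminus C$, a contradiction. ∎

### Standard neighbourhoods

Let $M$ be any surface. A compact subsurface $N$ containing $X$ in its interior is a *standard neighbourhood* if every component of $N\setminus X$ is an open disc or a *collar* $S^1\times[0,1)$. The boundary circle of a collar is a component of $\partial N$.

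Every compact $X\neq M$ with finitely many components has arbitrarily small standard neighbourhoods. To prove this, we may assume that $M$ is closed, by capping off a compact subsurface containing $X$ in its interior. By duality, $H_1(M\setminus X;\mathbb Z/2)$ is finite. So every complementary component is the interior of a compact surface, and all but finitely many are discs. Remove from $M$ the interiors of large compact cores of finitely many components, including all those that are not discs.

If $X$ is a continuum, a standard neighbourhood $N$ is connected. Shortening its collars and removing discs from finitely many disc components gives a basis of neighbourhoods $N'$ with $\pi_1N'\to\pi_1N$ surjective. Consequently
$$G=\operatorname{im}(\pi_1N\to\pi_1M).\tag{6.2}$$

**Proposition 9.** *Suppose that $X$ has finitely many components, none a point, an arc or a circle. Let $N$ be a standard neighbourhood. The space $\mathcal F$ of embeddings $N\to M$ fixing $X$ pointwise is weakly contractible.*

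*Proof.* By exhaustion, assume that $M=\widehat M\setminus Z$ as in Section 5.

**Path connectedness.** Let $h\in\mathcal F$. By Lemma 8, applied to each component of $X$, we may use (6.1). Choose $r_1$ less than half the distance from $X$ to $\partial N$.

If $U$ is a disc component of $N\setminus X$, then $hU$ is open and closed in $M\setminus X$. The short paths show that $hU=U$.

Let $C=S^1\times[0,1)$ be a collar and put $C_u=S^1\times[u,1)$. For $u$ near $1$, the short paths for points of $C_u$ lie in the interior of $C$ and are unique up to homotopy there. So $h|_{\partial C_u}$ is homotopic in $C$ to the inclusion. After composing $h$ with an ambient isotopy compactly supported in the interior of $C$, we may assume that $h$ fixes $\partial C_u$ pointwise. Then $hC_u=C_u$.

On the universal cover of $C_u$, compare the lift fixing the boundary with the lift given near the end by short paths. They differ by a deck translation. Rotate a thin annulus about $\partial C_u$ through an integral number of full turns, tapering the rotation off inside $C$. This makes the two lifts agree.

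Do this for every collar, and let $N'$ be $N$ with the collars so shortened. Extend $h|_{N'}$ by the identity to $k\in\mathcal H_{X\cup Z}(\widehat M)$. On each complementary component of $X\cup Z$, the map $k$ has a lift that is the identity over the complement of $N'$ and is given by short paths near $X$. So $k$ is $(X\cup Z)$-trivial.

By (5.2), $h|_{N'}$ is isotopic in $M$ to the inclusion, relative to $X$. Since $N$ shrinks onto $N'$ through embeddings fixing $X$, the same holds for $h$.

**Homotopy groups.** The fibration (5.1) for $N$ restricts to a fibration
$$\mathcal H_{N\cup Z}(\widehat M)\to\mathcal H_{X\cup Z}(\widehat M)\to\mathcal F.$$
Both groups have contractible path components. It remains to show that an $(X\cup Z)$-trivial element $h\in\mathcal H_{N\cup Z}(\widehat M)$ is isotopic to the identity relative to $N\cup Z$.

After an isotopy, $h$ also fixes a collar of $Z$. It then fixes a standard neighbourhood $L\supset N$ of $X\cup Z$. Let $Q$ be a component of $\widehat M\setminus\operatorname{int}L$. Together with its adjacent collars, it forms a component $U$ of $\widehat M\setminus(X\cup Z)$. Let $\tilde h$ be the lift over $U$ that fixes all accesses.

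On each component of the preimage of a collar, $\tilde h$ agrees with a deck transformation. That component contains an access, which the deck transformation must fix. By (2.1), the covering map is injective on pieces of small radius. So the deck transformation is the identity.

Thus $\tilde h$ is the identity over $\partial Q$ and commutes with the deck group. Since $Q$ is aspherical, $h|_Q$ is homotopic to the identity relative to $\partial Q$. By the Baer–Epstein theorem [E1], it is isotopic to the identity relative to $\partial Q$. ∎

**Proof of Theorem A.** Write $X=X'\sqcup Y$, where $Y$ is the union of the components that are points, arcs or circles. These are polyhedra by the Schoenflies theorem. Choose a small standard neighbourhood $N$ of $X'$ disjoint from $Y$, and put $P=N\cup Y$.

Every family $g_u$ of embeddings of $X$ indexed by a cube has the form $H_ug_0$, with $H_u\in\mathcal H(M)$ continuous. To obtain $H_u$, first extend the motion of $g_0(Y)$ using [Y1]. Then extend the remaining motion of $g_0(X')$ with compact support in $M\setminus g_0(Y)$, using Section 5.

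It follows that $\mathcal E(P,M)\to\mathcal E(X,M)$ is a Serre fibration: a homotopy $g_{u,t}$ with initial lift $j_u$ lifts to $H_{u,t}H_{u,0}^{-1}j_u$. Its fibre over the inclusion is weakly contractible, by Proposition 9 applied in the components of $M\setminus Y$. This proves the second assertion.

Now let $X$ be a continuum. If it is an arc or a circle, the table is [Y2, Theorems 1.1–1.3]. Otherwise apply those theorems to $P=N$, which is neither an arc nor a circle and has the same group $G$ by (6.2). If $X$ lies in a nonseparating annulus, choose $N$ inside a slightly larger one. If $X$ lies in no such annulus, neither does $N$. So $X$ and $N$ fall in the same row of the table. ∎

## 7. Proof of Theorem D

**(1)** We use the following model of the sine curve. Take the segments $V_n=\{1/n\}\times[0,1]$ and their limit segment. Join $V_n$ to $V_{n+1}$ horizontally, at the top for odd $n$ and at the bottom for even $n$.

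For even $n$, define an embedding $j_n$ as follows.

* It is the identity on $X\cap\{x\ge1/n\}$.
* On the rectangle $R_n=[0,1/(n+1)]\times[0,1]$, it is a map $(x,y)\mapsto(\lambda x+\mu,(1-1/n)y)$, with $\lambda>0$, whose image lies strictly between $V_n$ and $V_{n-1}$.
* It sends the remaining bottom segment to a semicircle below the $x$-axis.

Then $j_n$ tends to the inclusion $i$. The set $X\cup R_n$ is a disc with an arc attached, and $j_n$ preserves orientation on the disc. By the Schoenflies theorem, $j_n\in\mathcal E(X,S^2)_0$.

If this space had CW homotopy type, some neighbourhood of $i$ would contract in it. Theorem B(1) would give a section $s$ of the restriction map over that neighbourhood. The homeomorphisms $g_n=s(j_n)s(i)^{-1}$ would extend $j_n|_X$ and tend to the identity.

Let $\gamma_n$ be the horizontal segment from $V_n$ to $V_{n-1}$ at height $1/2$. The path $g_n\gamma_n$ has the same ends and stays near that height. For large $n$ it must therefore cross $j_n(V_{n+1})=g_n(V_{n+1})$. But $\gamma_n$ misses $V_{n+1}$, a contradiction.

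**(2)** The path topology is metrizable: use the infimum of the diameters of paths joining two embeddings, truncated at $1$. Being an ANR is a local property. Since the image of any embedding again has large components, it suffices to work near the inclusion, with $M=\widehat M\setminus Z$. Put $K=X\cup Z$.

The group $\mathcal H_Z(\widehat M)$ is an ANR ([LM]; see [Y2, Proposition 2.1]). In particular it is locally path connected, so the restriction map $\rho$ in (5.1) is continuous for the path topology. By Proposition 6, small paths from the inclusion end at restrictions of homeomorphisms near the identity. By this and equivariance, $\rho$ is open.

Every $k\in\mathcal H_K(\widehat M)$ sufficiently close to the identity is $K$-trivial. Indeed, Lemma 7 applied to $B(p,r_1/2)\subset B(p,r_1)$ gives a short path for every $p\notin K$. These paths define a lift over each whole complementary component, and it fixes all accesses by (6.1).

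Let $\mathcal V$ be a sufficiently small open neighbourhood of the identity. By Proposition 6(3), for $g\in\mathcal V$ the homeomorphism $E_K(g)$ depends only on $\rho(g)$. Since $\rho$ is open, this defines a continuous section over $\rho(\mathcal V)$. So the open set $\rho(\mathcal V)$ is homeomorphic to a retract of the ANR $\rho^{-1}(\rho(\mathcal V))$.

Thus $\mathcal E(X,M)$ with the path topology is an ANR. It has CW homotopy type, and the last assertion follows from Whitehead's theorem. ∎
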